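# Local communication does not force flocking: a counterexample to the generic alignment conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Shvydkoy conjectured that almost every solution of the Cucker–Smale system on the torus $\mathbb T^n$, with a compactly supported kernel, aligns. As a weaker statement, he conjectured that almost every solution forms at most $2n$ clusters. We disprove both conjectures in every dimension $n\ge3$. For the standard $C^\infty$ bump kernel of small radius and all large numbers of agents, any prescribed number $J\ge4$ of distinct limiting velocities occurs on a set of initial data of positive measure.

## 1. Introduction

Consider the Cucker–Smale system
$$\dot x_i=v_i,\qquad \dot v_i=\frac1N\sum_{j=1}^N\phi(x_i-x_j)(v_j-v_i),\qquad i=1,\dots,N.\tag{1}$$
A basic question is how little communication suffices for *alignment*, meaning $v_i-v_j\to0$ for all $i,j$.

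In $\mathbb R^n$, for radially decreasing kernels, all solutions align if $\int^\infty\phi(r)\,dr=\infty$ [1, 2, 3]. Shu and Tadmor [4] showed that confinement can replace some long-range communication: in a quadratic potential, $\int^\infty r\phi(r)\,dr=\infty$ suffices. The end point of this line of inquiry is a confined flock with purely local communication. Its simplest form is (1) on $\mathbb T^n=\mathbb R^n/\mathbb Z^n$ with compactly supported $\phi$. The following is known in that setting.

- For $n=1$, every solution aligns (Dietert and Shvydkoy [5]).
- For $n\ge2$, alignment holds under connectivity or density hypotheses on the solution (see Morales, Peszek and Tadmor [6]). With added noise, the kinetic model relaxes to equilibrium [7].
- For $n\ge2$, agents can travel in parallel lanes and never meet. This requires rational relations among the velocity components, so these states form a null set.
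- Shvydkoy [8] proved that for almost every datum at least two agents align. He also proved almost sure alignment for a sticky-particle version of (1).

In [8] he stated two conjectures for (1) with a radially decreasing, compactly supported kernel.

**Generic Alignment Conjecture.** *Almost every solution on $\mathbb T^n$ aligns.*

**Clustering Conjecture.** *Almost every solution on $\mathbb T^n$ has at most $2n$ distinct limiting velocities.*

To our knowledge both have remained open. We show that they fail for the standard bump function
$$\phi(x)=\exp\Big(-\frac1{1-|x|^2/r_0^2}\Big)\quad(|x|<r_0),\qquad \phi(x)=0\quad(|x|\ge r_0).\tag{2}$$

**Theorem 1.** *Let $n\ge3$ and $J\ge4$. For every sufficiently small $r_0>0$ there is $N_0$ such that the following holds for all $N\ge N_0$. For a set of initial data of positive Lebesgue measure in $\mathbb T^{nN}\times\mathbb R^{nN}$, the velocities in (1)–(2) converge, and their limits take exactly $J$ distinct values.*

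Taking $J=2n+1$ disproves both conjectures. The theorem does not address $n=2$, small $N$, or other kernels.

**Idea of the proof.** The lane states form a null set, but the flow contracts volume, so a null set can attract. We build $J$ clusters whose lanes graze one another at the edge of the communication range. This produces a drag of size about $t^{-2}$, which is integrable and does not force alignment.

One cluster consists of almost rigid parts, joined by links of strength about $t^{-1}$. These parts act as a feedback controller. They adjust the drag so that all relative velocities converge exactly to the required rational hyperplanes.

In logarithmic time the motion is governed by an autonomous system, defined in Section 2. Section 3 shows that a sink of this system yields a set of positive measure for (1). Sections 4 and 5 construct a sink. We use classical ideas from averaging, Ważewski's retract method [9], singular perturbation theory [10], and the strong stabilization method of Youla, Bongiorno and Lu [11]. The versions needed are proved below.

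## 2. Networks

Rescaling time and velocity removes the factor $1/N$ from (1), and we omit it from now on. A matrix or linear system is *Hurwitz* if all its eigenvalues have negative real part.

A **network** consists of the following data.

- Finitely many *bodies* $p$, with masses $m_p>0$, partitioned into *clusters*. Put $E=(\mathbb R^n)^{\rm bodies}$.
- A reference velocity $V^*\in E$, constant on each cluster and different on different clusters.
- Ordered pairs of bodies $a=(p,p')$, called *contacts*, each with a *normal* $\nu_a\in\mathbb R^n$.

For $u\in E$ write $u_a=u_p-u_{p'}$. Let $\iota_{pa}=1$ and $\iota_{p'a}=-1$, with all other $\iota_{\cdot a}$ zero. A contact within a cluster is a *bond*. A contact between clusters is a *wall*, and for walls we require $\nu_a\cdot V_a^*=0$. Set
$$T=\{U\in E:\ U\text{ is constant on clusters},\ \nu_a\cdot U_a=0\text{ for all walls}\}.$$

The **reduced system**, for $u\in E/T$ and *weights* $w_a>0$, is
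$$\begin{aligned}
m_p(u_p'-u_p)&=-\sum_{\rm bonds}\iota_{pa}w_au_a-\sum_{\rm walls}\iota_{pa}w_aV_a^*,\\
(\log w_a)'&=1-\nu_a\cdot u_a\quad\text{(bonds)},\qquad
(\log w_a)'=2-\nu_a\cdot u_a\quad\text{(walls)}.
\end{aligned}\tag{3}$$
It is well defined on the quotient. The network is **stable** if (3) has an equilibrium with Hurwitz linearization.

The network is **realizable** if there is a configuration $x^*$ of agents in $\mathbb T^n$ with the following properties.

**(R1)** Bond normals have length $1$. Each wall normal has length $4$ and is a positive multiple of a primitive vector $q_a\in\mathbb Z^n$ with $2r_0|q_a|<1$. The map $U\mapsto U_a$ sends $T$ onto $q_a^\perp$.

**(R2)** Body $p$ consists of $m_p$ agents. The graph joining those at distance $<r_0$ is connected.

**(R3)** Each contact $a=(p,p')$ has two *tips*, agents $i_a\in p$ and $j_a\in p'$, and all tips are distinct. Write $x_a=x_{i_a}-x_{j_a}$. For a bond, $x_a^*=r_0\nu_a$. For a wall, $q_a\cdot x_a^*\equiv r_0|q_a|\pmod1$.

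**(R4)** Consider any other pair $i\in p$, $j\in p'$ with $p\ne p'$. If the bodies are in the same cluster, the distance between the agents exceeds $r_0$. Otherwise there is $q\in\mathbb Z^n\setminus\{0\}$ such that $q\cdot(U_p-U_{p'})=0$ on $T$ and $\operatorname{dist}(q\cdot(x_i^*-x_j^*),\mathbb Z)>r_0|q|$.

Theorem 1 follows from two propositions.

**Proposition 2.** *If a stable, realizable network has $J$ clusters and total mass $N$, then a set of solutions of (1)–(2) of positive measure has exactly $J$ limiting velocities.*

**Proposition 3.** *Such a network exists for $n\ge3$, $J\ge4$, all small $r_0$, and all large $N$.*

## 3. Proof of Proposition 2

We start the solutions at a large time $t_0$. Put
$$\tau=\log t,\qquad \delta=\frac{r_0}{2\tau^2},\qquad {}'=\frac d{d\tau}.$$
The notation $O^*(t^{-k})$ means $O(t^{-k}\tau^C)$ for some $C$. The notation $o(1)$ refers to $t_0\to\infty$, uniformly in $t\ge t_0$. A small number $\eta>0$ is fixed before $t_0$.

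### Step 1. Averaging along a wall

For a wall $a$, the set $\mathbb T_a=\{x:q_a\cdot x\in\mathbb Z\}$ is a connected $(n-1)$-torus. Let $\bar\phi_a(h)$ be the mean of $\phi$ over the coset $q_a\cdot x\equiv h|q_a|$. For $0<h<r_0$ put $\gamma=1-h^2/r_0^2$. Polar coordinates give
$$\bar\phi_a(h)=c_a\int_0^\gamma e^{-1/(\gamma-s)}s^{\frac{n-3}2}ds
=c_a\gamma^{n-1}e^{-1/\gamma}\int_0^\infty \frac{e^{-s}s^{(n-3)/2}}{(1+\gamma s)^{(n+1)/2}}\,ds.\tag{4}$$
The last integral is smooth and positive for $\gamma\in[0,1]$.

By (R1), for almost every $V\in T$ all the vectors $V_a$ are Diophantine on their tori $\mathbb T_a$. Hence there is a set $\mathcal D\subset\{V\in T:|V-V^*|<\eta\}$ of positive measure on which $|k\cdot V_a|\ge c|k|^{-n}$ for all walls and all nonzero characters $k$ of $\mathbb T_a$, with a single constant $c>0$.

Fix $V\in\mathcal D$. All estimates below are uniform in $V$. Fourier series on each coset give a smooth function $\chi_a$ on $\mathbb T^n$, of mean zero on each coset, with
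$$V_a\cdot\nabla\chi_a=\phi-\bar\phi_a.$$
This solution operator commutes with derivatives. Thus every derivative of $\chi_a$ on a coset is bounded by finitely many derivatives of $\phi$ on the same coset. Consequently, on the coset at height $h$,
$$\text{each derivative of }\phi\text{ and }\chi_a,\text{ of order }\ge0,\text{ is }O(\gamma^{-C}e^{-1/\gamma}).\tag{5}$$

### Step 2. The equations in scaled variables

Regard elements of $E$ as velocity fields on the agents. For any field on the agents, the subscript $a$ denotes the difference at the two tips. Let $U\in E$ be the mean velocities of the bodies, and put $y=v-U$. Define
$$\widetilde U_p=U_p+\frac1{m_p}\sum_{\rm walls}\iota_{pa}\chi_a(x_a)V_a,\qquad
\widetilde U=W+\frac\delta t\,u,\qquad e=v-\widetilde U,$$
where $W\in T$ and $u\in T^\perp\cong E/T$.

For a wall, let $h_a$ be the value of $q_a\cdot x_a/|q_a|$ near $r_0$. Set
$$w_a=t\,\phi(x_a)\quad\text{(bonds)},\qquad w_a=\frac{t^2}\delta\,\bar\phi_a(h_a)\quad\text{(walls)},\qquad \zeta=(u,\log w).$$

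Let $\Sigma$ be the list of all $x_i-x_j$ within clusters and all the quantities $q\cdot(x_i-x_j)$ in (R3) and (R4). Let $\Sigma^*$ be its value at $x^*$. Since $W\in T$, the derivative $\dot\Sigma$ is a linear function of $v-W=\delta u/t+e$.

Write (3) as $\zeta'=\mathcal F(\zeta)$, with sink $\zeta^*$. Choose a Euclidean norm and a radius $\rho$ such that
$$\langle D\mathcal F(\zeta)\xi,\xi\rangle\le-c|\xi|^2\qquad\text{for }|\zeta-\zeta^*|\le\rho.\tag{6}$$
We work in the region
$$|\zeta-\zeta^*|\le\rho,\qquad|\Sigma-\Sigma^*|\le\eta,\qquad|y|\le t^{-7/4},\qquad|W-V|\le t^{-2/3}.\tag{7}$$

For small $\eta$, (R4) shows that different bodies interact only through their contacts. At a wall, (4) gives $1/\gamma=2\tau+O(\log\tau)$, so the quantities in (5) are $O^*(t^{-2})$. In particular $e=O(t^{-7/4})$.

Direct differentiation gives
$$m_p\dot{\widetilde U}_p=-\frac\delta{t^2}\Big(\sum_{\rm bonds}\iota_{pa}w_au_a+\sum_{\rm walls}\iota_{pa}w_aV_a\Big)-\sum_a\iota_{pa}r_a.\tag{8}$$
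Here $r_a=\phi(x_a)e_a$ for a bond, while for a wall
$$r_a=\phi(x_a)(v_a-V_a)-\big((v_a-V_a)\cdot\nabla\chi_a(x_a)\big)V_a.$$
In both cases $r_a=O^*(t^{-8/3})$. The weights satisfy
$$\begin{aligned}
(\log w_a)'&=1-\Big(1-\frac{\log w_a}\tau\Big)^2\frac{x_a}{r_0}\cdot\Big(u_a+\frac t\delta e_a\Big)&&\text{(bonds)},\\
(\log w_a)'&=2+\frac2\tau-\varkappa_a\,\nu_a\cdot\Big(u_a+\frac t\delta e_a\Big)&&\text{(walls)},
\end{aligned}$$
where $\varkappa_a=-\frac\delta4\,\partial_h\log\bar\phi_a$.

Regard $\varkappa_a$ as a function of $(\tau,\log w_a)$. By (4), $\partial_h\log\bar\phi_a=-(8\tau^2/r_0)(1+o(1))$ and $\partial_h^2\log\bar\phi_a=O(\tau^3)$. Hence $\varkappa_a=1+o(1)$, and its derivative in $\log w_a$ is $O(1/\tau)$. This is the origin of the length $4$ in (R1).

Collecting all terms that contain $r_a$ or $e_a$ in $\mathcal R$, we obtain
$$\zeta'=\mathcal F(\zeta)+\mathcal E(\tau,\zeta,\Sigma)+\mathcal R,\tag{9}$$
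$$|\mathcal E|+|D_\zeta\mathcal E|\le C\eta+o(1),\qquad|D_\Sigma\mathcal E|\le C,\qquad\mathcal R=O^*(t^{-2/3}).$$
The constant $C$ does not depend on $\eta$ or $\mathcal D$. The other variables satisfy
$$\dot\Sigma=O(\delta/t),\qquad\dot W=O(\delta/t^2),\qquad\dot y=-L(\Sigma)y+f.\tag{10}$$
Here $f=O^*(t^{-2})$ is the contact force with its body means removed. The operator $L$ is the graph Laplacian of the interactions within bodies. By (R2), it is uniformly positive definite on fields with zero body means.

### Step 3. Every $V\in\mathcal D$ is a limit

Split the initial data into the orthogonal projection $b\in T$ of $U(t_0)$ and the remaining data $(x,y,U^\perp)$. Let $\mathcal U$ be the open set of remaining data for which the first three bounds in (7) hold strictly, with half the stated radii and with $u$ replaced by $t_0U^\perp/\delta(t_0)$.

This set does not depend on $V$. It is nonempty, because moving one tip of each contact by $O(1/\log t_0)$ gives the weights their equilibrium values. Fix a point of $\mathcal U$. The correctors $\chi_a$ change $u(t_0)$ by only $O^*(t_0^{-1})$, and $W(t_0)$ equals $b$ plus a constant.

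For small $\eta$ and large $t_0$, none of the first three bounds in (7) can become an equality while the solution is in the region. For $\zeta$ this follows from (6) and (9). For $\Sigma$ it follows from $\int_{t_0}^\infty\delta\,dt/t=o(1)$. For $y$ it follows from the positivity of $L$.

Thus a solution can leave only through $|W-V|=t^{-2/3}$. There,
$$\frac d{dt}\big(|W-V|-t^{-2/3}\big)\ge\tfrac23t^{-5/3}-Ct^{-2}>0.$$
Suppose that every solution with $|W(t_0)-V|\le t_0^{-2/3}$ left the region. The exit time would be continuous, and the direction of $W-V$ at exit would retract a ball onto its boundary. This is impossible.

Hence some $b$ gives a solution that satisfies (7) forever. We call it *$V$-trapped*. By (10), it satisfies
$$|W-V|\le1/t,\qquad|U-V|\le1/t,\qquad v\to V.\tag{11}$$

### Step 4. Dependence on $b$

Let $\partial$ denote the derivative with respect to $b$ in a unit direction, with $V$ fixed. We claim that, as long as (7) holds,
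$$|\partial W|\le\tfrac32,\qquad|\partial\zeta|\le t^{1/2},\qquad|\partial y|\le t^{-3/4}.\tag{12}$$
Initially $|\partial W|=1$, while $\partial x$, $\partial\zeta$ and $\partial y$ vanish.

Assume (12) up to some time. Then $|\partial v|\le C+O^*(t^{-2})|\partial x|$. Gronwall's inequality and the formula for $\dot\Sigma$ give
$$\partial x=O(t),\qquad\partial v=O(1),\qquad\partial e=O(t^{-3/4}),\qquad\partial\Sigma=o(1)\,t^{1/2}.$$
Differentiating the formulas of Step 2 and using (5), we get
$$\partial r_a=O^*(t^{-5/3}),\qquad\partial\mathcal R=O^*(t^{1/3}),\qquad\partial f-(\partial L)y=O^*(t^{-1}).$$
Therefore
$$(\partial\zeta)'=(D\mathcal F+D_\zeta\mathcal E)\partial\zeta+o(1)t^{1/2},\qquad
\partial\dot W=O(t^{-3/2}),\qquad
\partial\dot y=-L\,\partial y+O^*(t^{-1}).$$
These equations yield $\partial\zeta=o(1)t^{1/2}$, $|\partial W|=1+o(1)$ and $\partial y=O^*(t^{-1})$. This strictly improves (12) and proves the claim. It also shows that $|\partial U|\le2$.

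### Step 5. Positive measure

Let $b$ give a $V$-trapped solution, and let $\bar b\ne b$ give a $\bar V$-trapped solution. Put $d=|b-\bar b|$ and $t_1=(4d)^{-3/2}$. We claim that
$$|V-\bar V|\le3d.\tag{13}$$

If $t_1<t_0$, then (11) gives $|V-\bar V|\le d+2/t_0\le3d$.

If $t_1\ge t_0$, consider the solutions starting on the segment $[b,\bar b]$, all in the variables associated with $V$. As long as they all satisfy (7) and $t\le t_1$, (11) and (12) give
$$|W-V|\le1/t+2d<t^{-2/3}.$$
So none of them leaves the region before $t_1$. At time $t_1$, Step 4 and (11) give $|V-\bar V|\le2d+2/t_1\le3d$. This proves (13).

By Step 3 and (13), the set of trapped $b$ is mapped onto $\mathcal D$ by a $3$-Lipschitz map. Its outer measure in $T$ is therefore at least $3^{-\dim T}|\mathcal D|$. This holds for every point of $\mathcal U$.

For small $\eta$, each $V\in\mathcal D$ takes exactly $J$ values. The set of initial data with exactly $J$ limiting velocities is Borel, so Fubini's theorem completes the proof. ∎

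## 4. Construction of a stable network

Notation from Section 3 is no longer in force. We work in $\mathbb R^3$ and fix
$$\omega=(-4,-4,4),\qquad A_1=12e_1,\quad A_2=24e_2,\quad A_3=\tfrac{24}5e_3,$$
$$f_1=P=(4,4,\tfrac45),\qquad f_2=f_3=Q=(2,8,\tfrac85),$$
$$\nu_0=(1,1,1),\quad\nu_1=(0,1,0),\quad\nu_2=(0,0,1),\quad\nu_3=(\tfrac12,\tfrac12,0).$$
In this section the length conditions in (R1) are replaced by
$$\nu_a\cdot\omega=\pm1\ \text{ for bonds},\qquad\nu_a\cdot\omega=\pm4\ \text{ for walls}.\tag{14}$$
Section 5 restores them.

The network has three layers. An unstable *base* provides the $J$ clusters. Three *sliders* sense its motion and act on it. Finally, *controllers* attached to the sliders supply the feedback.

### 4.1. Two linear lemmas

**Lemma 4.** *Consider $x'=M_{11}x+M_{12}y$, $\ sy'=M_{21}x+M_{22}y$, where the matrices converge as $s\downarrow0$. If the limits of $M_{22}$ and $M_{11}-M_{12}M_{22}^{-1}M_{21}$ are Hurwitz, then the system is Hurwitz for small $s$. This is uniform over compact families of such systems.*

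*Proof.* Otherwise, take a sequence $s\to0$ and eigenvalues $\sigma$ with $\operatorname{Re}\sigma\ge0$ and unit eigenvectors $(x,y)$. If $\sigma$ is bounded along a subsequence, it accumulates at an eigenvalue of the second limit matrix. If $|\sigma|\to\infty$, then $x\to0$, and $s\sigma$ accumulates at an eigenvalue of the first. Both cases contradict the hypothesis. ∎

**Lemma 5.** *Let $\mathsf A,\mathsf C$ be real matrices and $\mathsf B$ a real column. Suppose that*
$$b(\sigma):=\mathsf C\operatorname{adj}(\sigma-\mathsf A)\mathsf B\ne0\qquad\text{whenever }\operatorname{Re}\sigma\ge0.\tag{15}$$
*For every open interval $I\subset(0,\infty)$ there are finitely many $\pi_j\in I$ and real rows $\beta_j$ such that the following system is Hurwitz:*
$$x'=\mathsf Ax+\mathsf B\sum_j\ell_j,\qquad\ell_j'=-\pi_j\ell_j+\beta_j\mathsf Cx.$$

*Proof.* Let $a(\sigma)=\det(\sigma-\mathsf A)$ have degree $m$. The characteristic polynomial of the system is $(a-\mathcal Kb)\prod_j(\sigma+\pi_j)$, where $\mathcal K=\sum_j\beta_j/(\sigma+\pi_j)$.

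Fix $\pi\in I$. The variable $s=1/(\sigma+\pi)$ maps the closed right half-plane, together with $\infty$, onto a closed disc. The function $s^ma$ is a polynomial in $s$ equal to $1$ at $s=0$.

For any $M$ there is a real polynomial $\Theta(s)$ with no zeros on the disc and with $\Theta-s^ma=O(s^M)$. To obtain it, exponentiate a Taylor polynomial of $\log(s^ma)$ and truncate the resulting entire function at a sufficiently high order.

Let $h$ be the greatest common divisor of the components of $b$, and write $h=kb$ for a polynomial row $k$. By (15), $h$ has no zeros in the closed right half-plane. For large $M$, the row
$$\mathcal K_0=(a-s^{-m}\Theta)\,k/h$$
is holomorphic near the disc and vanishes at $s=0$. It satisfies $s^m(a-\mathcal K_0b)=\Theta$.

On the disc, $\mathcal K_0$ is a uniform limit of real polynomials in $s$ without constant term. Each power $s^j$, $j\ge1$, is up to sign a uniform limit of divided differences of $1/(\sigma+\pi')$ with $\pi'\in I$. So we can choose $\mathcal K$ uniformly close to $\mathcal K_0$. Since $s^mb$ is bounded on the disc, $a-\mathcal Kb$ then has no zeros with $\operatorname{Re}\sigma\ge0$. ∎

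### 4.2. The base

Let $k=J-1$. A *base* is a network satisfying (14), together with an equilibrium, of the following form.

Its clusters are single bodies $H,D_1,\dots,D_k$. The body $H$ has mass $1$ and reference velocity $0$. The body $D_j$ has reference velocity $V_j$, where $\nu_0\cdot V_j=1$, and $V_i=e_i$ for $i\le3$. There are two kinds of walls.

- *Radial walls* $j=(H,D_j)$, with pairwise nonparallel normals $\nu_j$.
- *Chain walls* $(D_j,D_{j'})$, with normal $\nu_0$, between consecutive members of the list $D_k,\dots,D_4,D_1,D_2,D_3$. We require $\nu_j\cdot V_{j'}\ne0$.

The equilibrium velocity $X$ is given by $m_pX_p=\sum_a\iota_{pa}w_aV_a^*$. Define
$$G_{ab}=w_b\,\frac{\partial(\nu_a\cdot X_a)}{\partial w_b}.$$
The equilibrium condition says that every row of $G$ sums to $2$.

Hats denote perturbations. In the variables $\varphi_a=\hat w_a/w_a$ and $y_a=\nu_a\cdot\hat u_a$, the linearization is
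$$\varphi'=-y,\qquad y'=y-G\varphi.$$
If $G$ is invertible, the $y_a$ are coordinates on $E/T$. The eigenvalues are the numbers $\sigma$ for which $\lambda=\sigma^2-\sigma$ is an eigenvalue of $G$.

For $i\le3$ put
$$\alpha_i=-\nu_i\cdot X_H,\qquad\Lambda_i=1+\alpha_i/4,\qquad d_i=\sigma-1+\Lambda_i,\qquad z_i=\sigma d_i.$$
Define $\xi_i$ by $\xi_i\cdot e_i=\xi_i\cdot\omega=0$ and $\xi_i\cdot X_H=-1$. Let $\mathbf h_i$ be the vector with entry $\nu_j\cdot e_i$ at radial wall $j$ and entry $0$ at chain walls.

For right and left eigenvectors $\varphi,l$ of $G$ with eigenvalue $\lambda$, put $g=-\sum_{j=1}^kw_j\varphi_jV_j$ and
$$\begin{aligned}
\mathcal O&=(\alpha_2-z_2)\big[\nu_2\cdot g+(z_2-\Lambda_2)(\xi_2\cdot g-\varphi_2)\big],\\
\mathcal C&=\big[\nu_1\cdot f_1+(z_1-\Lambda_1)\xi_1\cdot f_1\big]
\Big[\frac{\alpha_1\lambda l_1}{w_1}+\Big(\frac{\alpha_1(\sigma-1)}{d_1}-\lambda\Big)l\cdot\mathbf h_1\Big].
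\end{aligned}$$
These quantities will measure whether slider 2 senses the mode and whether slider 1 acts on it.

Let $D_\dagger$ be the first body in the chain. Call the base **good** if the following open conditions hold.

**(B1)** The eigenvalues of $G$ are simple and nonzero. The vectors $V_\dagger,\omega,X_H$ are independent.

**(B2)** For $i\le3$, the vectors $e_i,\omega,X_H$ are independent and $\alpha_i>0$. For $i=1,2$, we have $\alpha_i\ne\Lambda_i$ and $0\ne\alpha_i\xi_i\cdot f_i\ne\nu_i\cdot f_i$.

**(B3)** $\mathcal O\ne0$ and $\mathcal C\ne0$ at every eigenvalue $\sigma$ with $\operatorname{Re}\sigma\ge0$.

**Lemma 6.** *A good base exists for every $k\ge3$.*

*Proof for $k=3$.* Give $D_1,D_2,D_3$ the masses $\frac13,3,\frac12$. Number the walls $(D_1,D_2)$ and $(D_2,D_3)$ as 4 and 5, and take $w=(2,12,1,\frac{14}3,9)$. Then $X_H=-(2,12,1)$ and
$$G=\begin{pmatrix}0&-12&0&14&0\\0&0&-1&0&3\\-1&-6&0&0&9\\6&-4&0&0&0\\0&4&-2&0&0\end{pmatrix}.$$
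The rows sum to $2$, and
$$\det(\lambda-G)=(\lambda-2)(\lambda^4+2\lambda^3-80\lambda^2-148\lambda-168).$$
Modulo $5$ the quartic is $\lambda^4+2\lambda^3+2\lambda+2$, which has no linear or quadratic factor. Hence it is irreducible over $\mathbb Q$. Moreover,
$$\alpha=(12,1,7),\qquad\Lambda=(4,\tfrac54,\tfrac{11}4),$$
$$\xi_1=\tfrac1{13}(0,1,1),\qquad\xi_2=\tfrac13(1,0,1),\qquad\xi_3=\tfrac1{10}(-1,1,0),$$
$$(\nu_i\cdot f_i)_i=(4,\tfrac85,5),\qquad\xi_1\cdot f_1=\tfrac{24}{65},\qquad\xi_2\cdot f_2=\tfrac65.$$
This proves (B1) and (B2). The quantities in (B3) become
$$\begin{aligned}
\mathcal O&=(z_2-1)\big[\varphi_3+(z_2-\tfrac54)(\tfrac23\varphi_1+\varphi_2+\tfrac13\varphi_3)\big],\\
\mathcal C&=\big[4+\tfrac{24}{65}(z_1-4)\big]\Big[6\lambda l_1+\Big(6\,\frac{\sigma-1}{\sigma+3}-\frac\lambda2\Big)l_3\Big].
\end{aligned}$$

For $\lambda=2$, the relevant root is $\sigma=2$. Here $\varphi=(1,1,1,1,1)$ and $l=(1,-110,40,7,15)$, and both quantities are positive.

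Now let $\lambda$ be a root of the quartic, and take $\varphi,l$ over $\mathbb Q(\lambda)$. The quartic changes sign on $(-10,-1)$. Thus $1+4\lambda$ is negative in a real embedding of $\mathbb Q(\lambda)$, and so $\sigma\notin\mathbb Q(\lambda)$. It follows that $z_i=\lambda+\Lambda_i\sigma$ and $(\sigma-1)/(\sigma+3)$ also lie outside $\mathbb Q(\lambda)$.

If $\mathcal O=0$, then $\varphi_3=0$ and $2\varphi_1+3\varphi_2=0$. Rows 2 and 5 of $G$ give $(\lambda^2-12)\varphi_2=0$, and hence $\varphi=0$.

If $\mathcal C=0$, then $l_1=l_3=0$. Columns 3, 4 and 5 give $l_2=-2l_5$, $l_4=0$ and $(\lambda+6)l_5=0$, and hence $l=0$. Both conclusions are impossible, so (B3) holds.

*Induction step.* Given a good base, choose $\nu'\perp\omega$, not parallel to $\xi_2$, such that
$$\nu'\cdot X_H<0<\nu'\cdot V_\dagger,\qquad\nu'\cdot e_1\ne0.$$
Choose a new velocity $V$, not parallel to $\omega$, with $\nu'\cdot V=0$ and $\nu_0\cdot V=1$. Then $\xi_2\cdot V\ne0$, and $V,\omega,X_H$ are independent. Choose $\nu''\perp V$ with $\nu''\cdot\omega=4$, and put $\nu=\nu''+L\nu'$ with $L$ large.

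Add a body $D$ of small mass $m$ and reference velocity $V$. Give it a radial wall with normal $\nu$ and weight $mw$, and a chain wall $(D,D_\dagger)$ of weight $mw'$. At $m=0$ the two new equilibrium conditions give
$$w=b_1:=2+\nu_0\cdot X_{D_\dagger}>0,\qquad w'\,\nu\cdot V_\dagger=b_2:=2-\nu\cdot X_H>0.$$
Here $\nu_0\cdot X_{D_\dagger}$ is positive because it is the radial weight of $D_\dagger$ divided by its mass. Both $w$ and $w'$ stay bounded as $L\to\infty$.

At $m=0$ the new matrix $G$ is block triangular. Its diagonal blocks are the old $G$ and $\begin{pmatrix}0&b_2\\b_1&0\end{pmatrix}$. The two new eigenvalues satisfy $\lambda^2=b_1b_2\asymp L$. For fixed large $L$, the equilibrium, the simple eigenvalues and their eigenvectors therefore continue smoothly to small $m>0$. Conditions (B1) and (B2) hold, as does (B3) at the old eigenvalues.

Consider a new eigenvalue. As $L\to\infty$ we have $z_i\sim\lambda$. Normalize the new components of $\varphi$ to be $(\lambda/b_1,1)$ at $m=0$. To first order in $m$, its old components are $mO(1)$, and $g=-m(\lambda V+O(1))$. Hence
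$$\partial_m\mathcal O|_{m=0}\sim\lambda^3\,\xi_2\cdot V\ne0.$$

At $m=0$, normalize the new components of $l$ to be $(1,\lambda/b_1)$. Its old components are $O(|\lambda|)$, so $l\cdot\mathbf h_1\sim L\nu'\cdot e_1$. Hence
$$\mathcal C|_{m=0}\sim-\lambda^2L\,(\xi_1\cdot f_1)(\nu'\cdot e_1)\ne0.$$
Choosing first $L$ large and then $m$ small gives (B3). ∎

### 4.3. The sliders

Fix a good base, and let $\mathbb K$ be the field generated over $\mathbb Q$ by its data. Choose positive numbers $\kappa_i,\mu_i$ $(i=1,2,3)$ that are algebraically independent over $\mathbb K$. Put
$$n_i=-\tfrac14\nu_i+\frac{\kappa_i}{4\Lambda_i}\xi_i.$$
Then $n_i\cdot e_i=0$ and $n_i\cdot\omega=\pm1$. These vectors remain fixed.

Let $\varepsilon$ be small and $R$ large. For $i=1,2,3$, add to the cluster of $H$ a body $S_i$ of mass $\varepsilon\mu_i/R$, with two contacts:

- a bond $(S_i,H)$ of weight $\varepsilon\mu_i\Lambda_ie^{\theta_i}/R$, whose normal is $n_i+O(1/R)$;
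- a wall $(D_i,S_i)$ of weight $\varepsilon\mu_i(\Lambda_i-1)|A_i|e^{\psi_i}$, whose normal is $\nu_i$.

The variables $\theta_i,\psi_i$ will vanish at equilibrium. Write
$$u_{S_i}-u_H=R(1+\rho_i)A_i+Y_i,\qquad Y_i\perp e_i.$$
Equations for $Y_i$ are read modulo $e_i$. At $1/R=0$ the velocity equations are
$$\rho_i'=(1-\Lambda_ie^{\theta_i})(1+\rho_i)+(\Lambda_i-1)e^{\psi_i},\qquad
Y_i'=(1-\Lambda_ie^{\theta_i})Y_i-(u_H'-u_H).$$
The slider exerts the force $\varepsilon\mu_i\Lambda_ie^{\theta_i}(1+\rho_i)A_i$ on $H$ and the force $-\varepsilon\mu_i(\Lambda_i-1)e^{\psi_i}A_i$ on $D_i$.

At equilibrium, $\rho_i=0$ and $Y_i=Y_i^*:=X_H/(\Lambda_i-1)$. The new wall condition is $\nu_i\cdot Y_i^*=-4$. It holds at $\varepsilon=0$ by the definition of $\Lambda_i$.

At $\varepsilon=0$, the Jacobian of all the wall conditions with respect to the base weights and the $\Lambda_i$ is block triangular and invertible. For small $\varepsilon$ we adjust these parameters so that the wall conditions still hold.

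The equilibrium condition for the bond forces the scalar product of its normal with $RA_i$ to tend to $1-n_i\cdot Y_i^*$. The limiting linearization, with an added scalar input $F$, is therefore
$$\begin{aligned}
\rho_i'&=(1-\Lambda_i)\rho_i-\Lambda_i\theta_i+(\Lambda_i-1)\psi_i,\\
\hat Y_i'&=(1-\Lambda_i)\hat Y_i-\Lambda_i\theta_iY_i^*+g+Ff_i/\mu_i,\\
\psi_i'&=y_i+\nu_i\cdot\hat Y_i,\qquad
\theta_i'=-(1-n_i\cdot Y_i^*)\rho_i-n_i\cdot\hat Y_i,\\
\varphi'&=-y,\qquad
y'=y-G\varphi-\varepsilon\sum_i\mu_i|A_i|\Big[\frac{\Lambda_i-1}{w_i}\psi_iG_{\cdot i}+(\rho_i'-\rho_i)\mathbf h_i\Big].
\end{aligned}\tag{16}$$
Here $G_{\cdot i}$ is column $i$ of $G$. The vector $g=\hat u_H-\hat u_H'$ equals $-\sum_jw_j\varphi_jV_j$, plus $\varepsilon$ times a linear function of the slider variables.

Write (16) as $x'=\mathsf Ax+\mathsf BF$, and put $\mathsf Cx=(\rho_1-\rho_3,\rho_2-\rho_3)$.

**Lemma 7.** *For small $\varepsilon>0$, this system satisfies (15).*

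*Proof.* Condition (15) at a point $\sigma$ follows from two rank conditions.

- **(O)** If $(\sigma-\mathsf A)x=\mathsf BF$ and $\mathsf Cx=0$, then $x=0$ and $F=0$.
- **(C)** The matrix $[\sigma-\mathsf A,\ \mathsf B]$ is onto.

Indeed, (C) makes the pair $x=\operatorname{adj}(\sigma-\mathsf A)\mathsf B$, $F=\det(\sigma-\mathsf A)$ nonzero, and (O) then gives $\mathsf Cx\ne0$.

*The equations of one slider.* Set $\varepsilon=0$, let $\operatorname{Re}\sigma\ge0$, and replace differentiation by multiplication by $\sigma$. Suppress the index $i$, and write $\tilde g=g+Ff/\mu$. Since $d\ne0$, we can eliminate $\rho$ and $\hat Y$. This leaves
$$z\psi-4\Lambda\theta=\nu\cdot\tilde g+dy,\qquad
\kappa\psi+4\Lambda(z-\Lambda)\theta=\Lambda\nu\cdot\tilde g-\kappa\,\xi\cdot\tilde g.$$
With $\Delta=z(z-\Lambda)+\kappa$, we obtain
$$\Delta\psi=z\,\nu\cdot\tilde g+(z-\Lambda)dy-\kappa\,\xi\cdot\tilde g,\qquad
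4d\rho=(\alpha-z)\psi+\nu\cdot\tilde g+dy.\tag{17}$$
When $\Delta\ne0$, the response to $F$ alone is $\rho=Fs/\mu$, where
$$s=\frac{z(\alpha-\Lambda)\nu\cdot f+\kappa[\nu\cdot f+(z-\alpha)\xi\cdot f]}{4d\Delta}.$$
For $i=1,2$, condition (B2) shows that the two coefficients of this numerator, as a polynomial in $\kappa$, cannot vanish together. Thus
$$s_i=0\quad\Longrightarrow\quad\kappa_i\in\mathbb K(\sigma)\qquad(i=1,2).\tag{18}$$

We verify (O) at $\varepsilon=0$, where the base drives the sliders. We verify (C) after dividing $(\varphi,y)$ by $\varepsilon$ and letting $\varepsilon\to0$. In that limit the sliders are driven only by $F$, and they drive the base. There are three cases.

*Case 1: $\Delta_i=0$ for some $i$.* Then $\kappa_i\in\mathbb K(\sigma)$. So $\sigma$ is transcendental over $\mathbb K$, is not a base eigenvalue, and is not a root of another $\Delta_j$. In both limits, $\sigma-\mathsf A$ has corank one.

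By (17), solvability of slider $i$ requires
$$Fz[\nu\cdot f+(z-\Lambda)\xi\cdot f]=0.$$
Since $\nu\cdot f\ne0$, this gives $F=0$, which proves (C). For (O), the base and the other sliders now vanish, so $\mathsf Cx=0$ gives $\rho_i=0$. Then (17) gives $\psi_i=0$, and hence $x=0$.

*Case 2: no $\Delta_i$ vanishes, and $\sigma$ is not a base eigenvalue.* Condition (C) is immediate. If (O) failed, then
$$s_1/\mu_1=s_2/\mu_2=s_3/\mu_3.$$
By (18), the common value is not zero. Hence $\mu_2/\mu_1$ and $\mu_3/\mu_1$ lie in $\mathbb K(\sigma,\kappa_1,\kappa_2,\kappa_3)$. This field has transcendence degree at most four over $\mathbb K$, but would contain five algebraically independent elements. So (O) holds.

*Case 3: $\sigma$ is a base eigenvalue.* Now $\sigma$ is algebraic over $\mathbb K$, and no $z_i$ or $\Delta_i$ vanishes.

For (O), the base variables are $c(\varphi,-\sigma\varphi)$, where $\varphi$ is an eigenvector over $\overline{\mathbb K}$. Thus
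$$\rho_i=c\,r_i+Fs_i/\mu_i,\qquad r_i,s_i\in\overline{\mathbb K}(\kappa_i).$$
By (17), as a rational function of $\kappa_2$, the quantity $r_2$ has a pole with residue $z_2\mathcal O/(4d_2)\ne0$. Therefore $r_2\ne r_3$. Also $s_1\ne0$ by (18).

The determinant with columns $(r_i)$, $(s_i/\mu_i)$ and $(1,1,1)$ is linear in the $1/\mu_i$. The coefficient of $1/\mu_1$ is $\pm s_1(r_2-r_3)\ne0$, so the determinant is nonzero. This proves (O).

For (C), the corank is again one. If $\mathsf B$ were in the range of $\sigma-\mathsf A$, pairing the last equation of (16) with $l$ would give
$$\sum_i\mu_i|A_i|\Big[\frac{\alpha_i\lambda l_i}{4w_i}\psi_i+(\sigma-1)\rho_i\,l\cdot\mathbf h_i\Big]=0,$$
where $\psi_i,\rho_i$ are the responses to $F=1$. Term $i$ belongs to $\overline{\mathbb K}(\kappa_i)$. By (17), the first term has a pole with residue $|A_1|z_1\mathcal C/4\ne0$. So the sum is nonzero, and (C) holds.

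Both rank conditions are open. They therefore hold for small $\varepsilon>0$ on any given compact part of the closed right half-plane.

It remains to treat large $\sigma$. In (16), $\mathsf{CB}=\mathsf{CAB}=0$ for every $\varepsilon$. At $\varepsilon=0$,
$$\lim_{\sigma\to\infty}\sigma^3s_i=\tfrac14\big[(\alpha_i-\Lambda_i)\nu_i\cdot f_i+\kappa_i\xi_i\cdot f_i\big],$$
so algebraic independence gives $\mathsf{CA}^2\mathsf B\ne0$. The Neumann series for $(\sigma-\mathsf A)^{-1}$ now proves (15) for large $|\sigma|$, uniformly in small $\varepsilon$. ∎

Fix such an $\varepsilon$.

### 4.4. A controller

We now produce the equation $\ell'=-\pi\ell+\beta\cdot\rho$ using two bodies and five bonds. In this subsection we use linear coordinates in which
$$A_1=(2,0,0),\qquad A_2=(1,-1,3),\qquad A_3=(1,1,3),$$
and dual coordinates for normals. Then $P=(1,0,1)$, $Q=(1,0,2)$ and $\omega=(0,1,2)$.

A *controller* consists of two bodies $\mathsf P,\mathsf Q$ in the cluster of $H$. Its bonds are numbered $0,\dots,4$. Their normals $\mathbf n_a$ depend on a large number $K$ and on real parameters $b_0,b_2,b_3$.

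| $a$ | bond | relative weight | $\bar X_a$ | $\mathbf n_a$ |
|---|---|---|---|---|
| 0 | $(\mathsf P,H)$ | 1 | $P$ | $(0,-1,0)+b_0(1,2,-1)$ |
| 1 | $(\mathsf P,S_1)$ | 1 | $P-A_1$ | $(0,1,0)+K(1,-2,1)$ |
| 2 | $(\mathsf Q,S_2)$ | 1 | $Q-A_2$ | $\frac13(0,1,1)+b_2(1,0,0)$ |
| 3 | $(\mathsf Q,S_3)$ | 1 | $Q-A_3$ | $(0,1,-1)+b_3(1,0,0)$ |
| 4 | $(\mathsf Q,\mathsf P)$ | 2 | $Q-P$ | $(0,1,0)+K(1,0,0)$ |

In each row, $\mathbf n_a\cdot\bar X_a=0$ and $\mathbf n_a\cdot\omega=\pm1$. The bond forces on $\mathsf P,\mathsf Q$ balance at the relative velocities $\bar X_a$, because
$$4P=2Q+A_1,\qquad4Q=2P+A_2+A_3.$$

Section 4.5 leads to the following linear system, with constant inputs $\rho\in\mathbb R^3$ and $\gamma\in\mathbb R$:
$$\begin{aligned}
K^{-1}\dot{\hat P}&=-4\hat P+2\hat Q+(\vartheta_1,\,0,\,2\vartheta_4-\vartheta_1)+\rho_1A_1-\gamma P,\\
4K^{-1}\dot{\hat Q}&=2\hat P-4\hat Q+(0,\,\vartheta_3-\vartheta_2,\,\vartheta_2+\vartheta_3-2\vartheta_4)+\rho_2A_2+\rho_3A_3-4\gamma Q,\\
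\dot\vartheta_a&=\mathbf n_0\cdot Z_0-\mathbf n_a\cdot Z_a\qquad(a=1,\dots,4).
\end{aligned}\tag{19}$$
Here
$$Z_0=\hat P,\quad Z_1=\hat P-\rho_1A_1,\quad Z_2=\hat Q-\rho_2A_2,\quad Z_3=\hat Q-\rho_3A_3,\quad Z_4=\hat Q-\hat P.$$

**Lemma 8.** *There is $K$ with the following property. Let $\beta\in\mathbb R^3$ satisfy $|\beta|\le1$ and $\sum_i\beta_i=0$, and let $0<\pi<1/K$. Then $b_0,b_2,b_3$ can be chosen so that (19) is Hurwitz and its stationary solution satisfies*
$$-\mathbf n_0\cdot Z_0=\beta\cdot\rho-K\pi\gamma.$$

*Proof.* Restrict $(b_0,b_2,b_3)$ to a large fixed ball.

*Stability.* Set the inputs to zero. Apply Lemma 4 with small parameter $1/K$ and fast variables $(\hat P,\hat Q,\vartheta_1,\vartheta_4)$.

Put $\Pi=\sigma^2+5\sigma+3$. In the limiting fast system, eliminating $\hat P,\hat Q$ gives
$$\sigma\vartheta_1=-2r\vartheta_4,\qquad\sigma\vartheta_4=r\vartheta_1,\qquad r=\frac{2\sigma+1}{2\Pi}.$$
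Its characteristic polynomial is therefore a constant multiple of
$$\Pi\,[2\sigma^2\Pi^2+(2\sigma+1)^2]
=\Pi\,[2\sigma^6+20\sigma^5+62\sigma^4+60\sigma^3+22\sigma^2+4\sigma+1].$$
The first column of the Routh array of the sextic is
$$2,\quad20,\quad56,\quad\tfrac{366}7,\quad\tfrac{5398}{305},\quad\tfrac{3717}{5398},\quad1.$$
All entries are positive, so the fast system is Hurwitz.

The limiting fast equilibrium is determined by the two force balances and the constraints
$$(1,-2,1)\cdot Z_1=0,\qquad(1,0,0)\cdot Z_4=0.\tag{20}$$
With zero inputs, these give $\vartheta_1=0$, $\ 2\vartheta_4=\vartheta_3-3\vartheta_2$, and
$$6\hat P=(\vartheta_3-\vartheta_2)(0,1,2),\qquad6\hat Q=(0,\,2\vartheta_3-2\vartheta_2,\,5\vartheta_2+\vartheta_3).$$
Consequently
$$6\mathbf n_0\cdot Z_0=\vartheta_2-\vartheta_3,\qquad
6\mathbf n_2\cdot Z_2=\vartheta_2+\vartheta_3,\qquad
6\mathbf n_3\cdot Z_3=\vartheta_3-7\vartheta_2.\tag{21}$$
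The slow matrix is $\frac16\begin{pmatrix}0&-2\\8&-2\end{pmatrix}$, which is Hurwitz. Hence (19) is Hurwitz for large $K$.

*Stationary response.* The stationary value of $\mathbf n_0\cdot Z_0$ is a linear form in $(\rho,\gamma)$. It vanishes at $(1,1,1,0)$, where the solution is $\hat P=P$, $\hat Q=Q$, $\vartheta=0$. Let $\mathcal L$ be the three-dimensional space of forms with this property.

After dividing the equations for $\vartheta_1,\vartheta_4$ by $K$, the response depends smoothly on $(1/K,b_0,b_2,b_3)$, including at $1/K=0$. There, (20) and the force balance on $\mathsf Q$ show that the first coordinates of $\hat P$ and $\hat Q$ both equal $\frac12(\rho_2+\rho_3)-2\gamma$. The coefficient of $b_a$ in $\mathbf n_a\cdot Z_a$ is therefore $L_a$, where
$$L_0=\rho_2+\rho_3-2\rho_1-4\gamma,\qquad
L_2=\tfrac12(\rho_3-\rho_2)-2\gamma,\qquad
L_3=\tfrac12(\rho_2-\rho_3)-2\gamma.$$
These three forms are a basis of $\mathcal L$.

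At a stationary solution, the numbers $\mathbf n_a\cdot Z_a$ for $a=0,2,3$ are equal. By (21), averaging them with weights $4/8,3/8,1/8$ eliminates $\vartheta_2,\vartheta_3$. Thus
$$\mathbf n_0\cdot Z_0=L_*+\tfrac18(4b_0L_0+3b_2L_2+b_3L_3),$$
where $L_*\in\mathcal L$ does not depend on the $b_a$.

This is an affine bijection from the parameter space onto $\mathcal L$. If the ball was chosen large enough, then for large $K$ the response map still covers the bounded set of required forms, by the inverse function theorem. ∎

### 4.5. Assembly

Fix $K$ as in Lemma 8. By Lemmas 5 and 7, system (16) becomes Hurwitz under a feedback
$$F=\sum_jc_j\ell_j,\qquad\ell_j'=-\pi_j\ell_j+\beta_j\cdot\rho,\tag{22}$$
where $0<\pi_j<1/K$ and the entries of each $\beta_j$ sum to zero. By rescaling $\ell_j$, we arrange that $c_j>0$ and $|\beta_j|\le1$.

For each $j$, attach the controller given by Lemma 8 for $(\beta_j,\pi_j)$. Give it
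$$\text{masses }\ \varepsilon c_jR^{-4}(1/K,\,4/K),\qquad\text{equilibrium weights }\ \varepsilon c_jR^{-3}(1,1,1,1,2).$$

*The equilibrium.* For given weights, the stationary velocity equations in (3) are linear. Use as unknowns the base velocities, the $\rho_i$ and $Y_i$, and the vectors $(u_{\mathsf P}-u_H)/R$ and $(u_{\mathsf Q}-u_H)/R$. After division by their leading powers of $R$, the equations are smooth in $1/R$. They are uniquely solvable at $1/R=0$, where the last two vectors equal $P$ and $Q$.

The implicit function argument of Section 4.3 therefore lets us adjust the base weights and the $\Lambda_i$ so that all wall conditions hold for large $R$.

Across each bond, the resulting relative velocity is $X_a=R\bar X_a+O(1)$, where $\bar X_a=A_i$ for a slider bond. The limiting normal is perpendicular to $\bar X_a$, and $\bar X_a$ is not parallel to $\omega$. We can thus change each bond normal by $O(1/R)$, preserving (14), so that $\nu_a\cdot X_a=1$. We now have an exact equilibrium of (3).

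*The linearization.* In a controller, let $\hat P,\hat Q$ be the perturbations of the two scaled relative velocities. Write its weight perturbations as
$$\hat w_a/w_a=R\ell+\vartheta_a,\qquad\vartheta_0=0.$$

The term $R\ell$ multiplies the total equilibrium bond force on each controller body. By (3), that force is exactly $-m_pX_p$. After division by the force scale $\varepsilon c_jR^{-2}$, it contributes $-\ell P/K$ on $\mathsf P$ and $-4\ell Q/K$ on $\mathsf Q$, up to $O(1/R)\ell$.

Hence, up to coefficients of size $O(1/R)$, the controller obeys (19), with the dot meaning $R^{-1}d/d\tau$ and with $\gamma=\ell/K$. It also obeys
$$\ell'=-\mathbf n_0\cdot Z_0.$$

The perturbation of its force on $S_i$ is $\varepsilon c_jR^{-1}\ell(f_i-A_i)$, up to coefficients $O(R^{-2})$. Dividing by the slider mass gives the term $c_j\ell f_i/\mu_i$ in the equation for $\hat Y_i$. Its effects on $\rho_i$ and on the base are $O(1/R)$.

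Apply Lemma 4 with small parameter $1/R$, taking all the variables $(\hat P,\hat Q,\vartheta)$ as fast. The fast block is Hurwitz by Lemma 8. By the same lemma, the reduced slow system is exactly (16) with the feedback (22), which is Hurwitz. The network is therefore stable in $\mathbb R^3$ for large $R$.

*Higher dimensions.* Embed the network in $\mathbb R^3\times\mathbb R^{n-3}$. In the linearization, each additional velocity component decouples. Modulo constants on clusters, it satisfies
$$m_p(\hat u_p'-\hat u_p)=-\sum_{\rm bonds}\iota_{pa}w_a\hat u_a.$$
Measure these components relative to $H$ and apply Lemma 4 again. Each fast block is
$$-\operatorname{diag}(K,K/4)\begin{pmatrix}4&-2\\-2&4\end{pmatrix},$$
and the slow matrix is $\operatorname{diag}(1-\Lambda_i)$. Both are Hurwitz. Hence the network is stable in $\mathbb R^n$ for large $R$. Fix such an $R$.

## 5. Realization: proof of Proposition 3

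Stability persists under small changes of the data that preserve $\dim T$. We keep the pattern of wall normals unchanged. The conditions imposed on $T$ by the base walls are independent, and the slider walls repeat three of them. So $\dim T$ is locally constant.

**Lengths of the normals.** System (3) is invariant under an invertible linear change of velocities combined with the dual change of normals. Choose the latter to be
$$\nu\longmapsto(\nu\cdot\omega,\ s\,\nu\cdot e_1,\ s\,\nu\cdot e_2).$$
By (14), the new lengths tend to $1$ for bonds and to $4$ for walls as $s\to0$. Multiplying the original normals by factors close to $1$ therefore makes the new lengths exact and preserves stability.

**Rational directions.** We may perturb the directions of $\nu_0,\dots,\nu_k$, moving each $V_j$ slightly to preserve $\nu_j\cdot V_j=0$ and $\nu_0\cdot V_j=1$. First make $\nu_0$ and the $\nu_j$, $j\ge4$, positive multiples of primitive integer vectors $q_0$ and $q_j$.

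For $i\le3$ and large $M$, choose primitive vectors $q_i=M\nu_i/4+o(M)$. They exist by the prime number theorem: make one coordinate plus or minus a prime, and make another coordinate not divisible by it. Write $\hat q=q/|q|$, and replace $\nu_i$ by $4\hat q_i$.

Consider the polytope
$$\Omega=\Big\{x\in\mathbb R^3:\ 0<\hat q_j\cdot x+\frac1{2M}<\frac1{|q_j|},\quad j=1,\dots,k\Big\}.$$
As $M\to\infty$, the set $2M\Omega$ tends to a bounded polytope defined by $k+3$ distinct planes tangent to the unit sphere. For large $M$, the faces of $\Omega$ are therefore the $k$ lower faces and the upper faces with $j=1,2,3$. Fix such an $M$. The integer translates of $\Omega$ are disjoint, because $q_1,q_2,q_3$ are independent.

**Condition (R1).** The elements of $T$ with $U_H=0$ are described by two requirements: $q_j\cdot U_{D_j}=0$ for all $j$, and $q_0\cdot U_{D_j}$ is independent of $j$. No $q_j$ with $j\ge1$ is parallel to $q_0$. Thus $U_{D_j}$ ranges over all of $q_j^\perp$, which gives surjectivity for radial and slider walls.

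For a chain wall $(D_j,D_{j'})$, the image contains $q_0^\perp\cap q_j^\perp$ and $V_j-V_{j'}$. These span $q_0^\perp$, because $q_j\cdot V_{j'}\ne0$. Hence (R1) holds for small $r_0$.

**The bodies $D_j$.** Choose points $o_j\in\mathbb R^3$ with $\hat q_j\cdot o_j=-1/(2M)$, such that $\hat q_0\cdot o_j$ decreases by $3r_0/2$ at each step along the chain. Place the agents of $D_j$ at
$$o_j,\qquad o_j\pm\tfrac{r_0}4\hat q_j,\qquad o_j\pm\tfrac{r_0}4\hat q_0.$$
For consecutive bodies, exactly one pair of agents has separation $r_0$ in the direction $\hat q_0$. All other separations between these bodies in that direction are larger, and are $O(r_0)$. For small $r_0$, this gives (R3) and (R4) among the $D_j$, using $q_0$.

**The cluster of $H$.** For each bond $a=(p,p')$, choose a short segment in the interior of $\Omega$ parallel to $\nu_a$. Assign its forward half to $p$ and its backward half to $p'$.

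At an interior point of each face of $\Omega$, choose a short inward normal segment. Assign those on the lower faces to $H$, and the one on upper face $i$ to $S_i$. Take all these segments disjoint.

Join the free ends of the pieces belonging to each body by polygonal arcs in $\Omega$. The arcs can be chosen to avoid the other pieces, since finitely many segments do not disconnect a three-dimensional domain. We obtain connected sets, one for each body, which meet only at the midpoints of the bond segments. They do not depend on $r_0$.

Now take $r_0$ small. Remove the middle open interval of length $r_0$ from each bond segment. From each face segment, remove the points at distance less than $5r_0/4$ from the face. Put tips at the new endpoints, and put further agents along the remaining sets with spacing less than $r_0$.

Every body is then connected. Agents of different bodies in this cluster are more than $r_0$ apart, except for the bond tips, which differ by exactly $r_0\nu_a$. All these agents are at distance at least $5r_0/4$ from $\partial\Omega$, with equality only at the wall tips. So they do not interact with their integer translates.

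The body $D_j$ extends exactly $r_0/4$ on either side of the plane $\hat q_j\cdot x=-1/(2M)$, with a unique extreme agent on each side. This gives (R3) and (R4) between $D_j$ and the cluster of $H$, using $q_j$. For $n>3$, set all remaining coordinates to zero.

**Masses.** Multiplying all masses and weights by a common factor preserves (3). For every large $N$, choose integer masses with sum $N$ whose ratios are close to those constructed. The network remains stable. Each mass exceeds the number of agents already placed in that body, and we put the remaining agents at the position of one of its non-tip agents. Conditions (R1)–(R4) now all hold.

This proves Proposition 3, and with it Theorem 1. ∎
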